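\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\fgmod}{\text{-}\mathrm{mod}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GZ}{\mathscr{G}\mathscr{Z}}
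\newcommand{\Wh}{\mathscr{W}}

\title{An Elementary Proof of Extension Fullness\\ for Gelfand--Zeitlin and Whittaker Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Coulembier and Mazorchuk that Gelfand--Zeitlin modules and Whittaker modules form extension full subcategories of the category of all modules. Both are obtained by moving up a chain of Lie algebras and imposing finiteness of one center at a time. No structure theory of Gelfand--Zeitlin or Whittaker modules is needed. In particular, we use neither Ovsienko's freeness theorem nor the finiteness theorem of Futorny and Ovsienko.

\medskip\noindent\emph{Mathematics Subject Classification:} 16E30; 17B10.
\end{abstract}

\section{Introduction}

Many categories of Lie algebra modules are defined by a local finiteness condition. They often lack projective and injective objects, so one would like to compute their extension groups in the category of all modules. A Serre subcategory $\cB$ of an Abelian category $\cA$ is called \emph{extension full} if the canonical maps $\Ext^d_{\cB}(M,N)\to\Ext^d_{\cA}(M,N)$ are bijective for all $M,N\in\cB$ and $d\geq0$. Coulembier and Mazorchuk established this property for thick category $\mathcal{O}$ in~\cite{CM1}, and for two larger categories in~\cite{CM2}.

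The first is the category $\GZ$ of \emph{Gelfand--Zeitlin modules}, see~\cite{DFO}. Its objects are the finitely generated $\gl_n$-modules that are locally finite over the algebra $\Gamma$ generated by the centers of $U(\gl_1),\dots,U(\gl_n)$.

\begin{mainthm}[\cite{CM2}]\label{A}
The category $\GZ$ is extension full in $U(\gl_n)\Mod$.
\end{mainthm}

The proof in~\cite{CM2} induces modules directly from $\Gamma$ to $U(\gl_n)$. It relies on two deep results: the freeness of $U(\gl_n)$ over $\Gamma$, due to Ovsienko~\cite{Ov}, and the finite-dimensionality of generalized $\Gamma$-eigenspaces, due to Futorny and Ovsienko~\cite{FO}.

The second is the category $\Wh$ of \emph{Whittaker modules} over a semi-simple Lie algebra $\fg=\fn_-\oplus\mathfrak{h}\oplus\fn_+$, see~\cite{Ko2,McD}. Its objects are the finitely generated $\fg$-modules that are locally finite over $R=Z(\fg)U(\fn_+)$, where $Z(\fg)$ is the center of $U(\fg)$.

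\begin{mainthm}[\cite{CM2}]\label{B}
The category $\Wh$ is extension full in $U(\fg)\Mod$.
\end{mainthm}

Here the proof in~\cite{CM2} shows that $U(\fg)$ is free over $R$. It also uses the theorem of Donkin and Dahlberg~\cite{Do,Da} on injective hulls over solvable Lie algebras, and the structure of injective objects in locally Noetherian categories. Both proofs require an adjunction lemma for Yoneda extensions. The same method was later applied to a Takiff algebra in~\cite{MS}. We know of no other proofs of the two theorems.

We keep from~\cite{CM2} the idea of covering a module by an induced module, but we induce only from Lie subalgebras, where freeness is the PBW theorem. This suffices because, by Fitting's lemma, local finiteness of \emph{central} elements can be imposed without any freeness assumption. Although $\Gamma$ is far from central in $U(\gl_n)$, each of its generators is central at some stage of the chain $\gl_1\subset\dots\subset\gl_n$, and we deal with it at that stage. The resulting step is Proposition~\ref{step}. Theorem~\ref{A} follows by applying it $n$ times, and Theorem~\ref{B} by applying it once, to $\fn_+\subset\fg$.

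This arrangement is our contribution. The auxiliary lemmas are known; we indicate their origins and prove all of them. Apart from basic homological algebra, we take for granted only the following textbook facts (see~\cite{Di}): the PBW theorem, the Noetherian property of enveloping algebras, Weyl's complete reducibility theorem, and the finite generation of the center of $U(\fk)$ for reductive~$\fk$.

Section~\ref{s2} contains the homological part of the argument. Theorem~\ref{A} is proved in Section~\ref{s3} and Theorem~\ref{B} in Section~\ref{s4}.

\section{Extension full subcategories}\label{s2}

\textbf{Notation.} All Lie algebras are complex and finite-dimensional, and $\otimes$ means $\otimes_\CC$. We write $Z(\fa)$ for the center of the enveloping algebra $U(\fa)$. The category of all $\fa$-modules is $U(\fa)\Mod$, and its extension groups are written $\Ext^d_\fa$. The Serre subcategory of finitely generated modules is $U(\fa)\fgmod$.

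\subsection{Yoneda extensions}

In an Abelian category $\cA$, an element of $\Ext^d_\cA(M,N)$ with $d\geq1$ is the Yoneda class of an exact sequence
\begin{equation}\label{yoneda}
0\to N\to X_1\to\dots\to X_d\to M\to0.
\end{equation}
These groups have the usual long exact sequences, which are compatible with exact functors. For the category of all modules over a ring, they can be computed from free resolutions. See~\cite{Bu} and~\cite[Section~3.4]{We}.

We say that a morphism $M'\to M$ or $N\to N'$ \emph{kills} a class in $\Ext^d_\cA(M,N)$ if the induced map on $\Ext^d_\cA$ sends this class to zero. The class of~\eqref{yoneda} is killed by $X_d\to M$, because the pullback of an epimorphism along itself splits. Dually, it is killed by $N\to X_1$.

For a Serre subcategory $\cB\subset\cA$, let $\iota^d\colon\Ext^d_\cB(M,N)\to\Ext^d_\cA(M,N)$ be the canonical map. Composing such maps shows that extension fullness is transitive.

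\subsection{Criteria for extension fullness}

We start with the classical effaceability criterion; compare~\cite[Proposition~3.1.16]{BBD}, \cite{Oo} and~\cite[Proposition~1]{CM2}.

\begin{lemma}\label{crit}
For a Serre subcategory $\cB$ of an Abelian category $\cA$, the following are equivalent:
\begin{enumerate}[\rm(i)]\itemsep=0pt
\item $\cB$ is extension full in $\cA$.
\item For $M,N\in\cB$ and $d\geq1$, each class in $\Ext^d_\cA(M,N)$ is killed by an epimorphism $M'\to M$ in~$\cB$.
\item For $M,N\in\cB$ and $d\geq1$, each class in $\Ext^d_\cA(M,N)$ is killed by a monomorphism $N\to N'$ in~$\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to opposite categories preserves (i) and exchanges (ii) with (iii), so it suffices to compare (i) and (ii). If (i) holds, each class is represented by a sequence~\eqref{yoneda} in $\cB$, and $X_d\to M$ kills it.

Assume (ii). The maps $\iota^0$ are bijective since $\cB$ is full. Let $d\geq1$ and suppose that all maps $\iota^{d-1}$ are bijective. Let $\pi\colon M'\to M$ be an epimorphism in $\cB$ with kernel $K$. For $\cX\in\{\cA,\cB\}$, the subgroup $E_\cX(\pi)\subset\Ext^d_\cX(M,N)$ of classes killed by $\pi$ fits into the exact sequence
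\[
\Ext^{d-1}_\cX(M',N)\to\Ext^{d-1}_\cX(K,N)\to E_\cX(\pi)\to0.
\]
Hence $\iota^d$ maps $E_\cB(\pi)$ bijectively onto $E_\cA(\pi)$. As $\pi$ varies, the groups $E_\cB(\pi)$ cover $\Ext^d_\cB(M,N)$ by the observation after~\eqref{yoneda}, so $\iota^d$ is injective. The groups $E_\cA(\pi)$ cover $\Ext^d_\cA(M,N)$ by~(ii), so $\iota^d$ is surjective.
\end{proof}

For example, $U(\fa)\fgmod$ is extension full in $U(\fa)\Mod$: in (ii), take $M'$ free of finite rank.

A submodule is called \emph{essential} if it has non-zero intersection with every non-zero submodule.

\begin{corollary}\label{ess}
Let $\cB\subset\cA$ be Serre subcategories of $U(\fa)\fgmod$. Suppose that every $X\in\cA$ with an essential submodule in $\cB$ belongs to $\cB$. Then $\cB$ is extension full in $\cA$.
\end{corollary}

\begin{proof}
Consider a sequence~\eqref{yoneda} in $\cA$ with $M,N\in\cB$. Choose a submodule $Y\subset X_1$ maximal subject to $Y\cap N=0$. Then $N\to X_1/Y$ is injective with essential image, so $X_1/Y\in\cB$. This map factors through $N\to X_1$, and thus kills the class of~\eqref{yoneda}. This verifies Lemma~\ref{crit}(iii).
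\end{proof}

\subsection{Locally finite actions and central elements}

Let $S$ be a subset of $U(\fa)$. We call an $\fa$-module $M$ \emph{$S$-finite} if $\dim\CC[s]v<\infty$ for all $s\in S$ and $v\in M$. This says that each $s$ makes $M$ a torsion module over a polynomial ring in one variable. The property therefore passes to submodules, quotients, sums and extensions. The finitely generated $S$-finite modules form a Serre subcategory
\[
\cC(\fa,S)\subset U(\fa)\fgmod.
\]
For the algebras of interest to us, this agrees with the usual notion of local finiteness:
\begin{itemize}
\item[$(*)$] Suppose that a subalgebra $B\supset S$ is spanned by the ordered monomials $s_1^{a_1}\cdots s_m^{a_m}$ in some $s_1,\dots,s_m\in S$. Then $M$ is $S$-finite if and only if $\dim Bv<\infty$ for all $v\in M$.
\end{itemize}
Indeed, $\CC[s]v\subset Bv=\CC[s_1]\cdots\CC[s_m]v$ for all $s\in S$.

The next statement is a form of Fitting's lemma. It is the simplest instance of the Artin--Rees property.

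\begin{lemma}\label{fitting}
Let $z\in Z(\fa)$, and let $X\in U(\fa)\fgmod$ have an essential submodule $N$ which is $\{z\}$-finite. Then $q(z)X=0$ for some non-zero polynomial $q$.
\end{lemma}

\begin{proof}
Since $N$ is finitely generated and $z$ is central, $p(z)N=0$ for some non-zero polynomial $p$. Let $f$ be the endomorphism of $X$ given by $p(z)$. As $X$ is Noetherian, $\ker f^k=\ker f^{k+1}$ for some $k$. If $f^k(x)\in N$, then $f^{k+1}(x)=0$ and hence $f^k(x)=0$. Thus $f^k(X)\cap N=0$, which forces $f^k(X)=0$.
\end{proof}

\subsection{The induction step}

Call $S\subset U(\fa)$ \emph{stable} if $E\otimes V$ is $S$-finite whenever $V$ is an $S$-finite $\fa$-module and $E$ is a finite-dimensional $\fa$-module. A union of stable sets is stable. If $\fa\subset\fb$, then a stable subset of $U(\fa)$ is also stable in $U(\fb)$, as one sees by restricting modules to $\fa$.

\begin{proposition}\label{step}
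Let $\fa\subset\fb$ be Lie algebras and let $S\subset U(\fa)$ be stable. If $\cC(\fa,S)$ is extension full in $U(\fa)\Mod$, then $\cC(\fb,S\cup Z(\fb))$ is extension full in $U(\fb)\Mod$.
\end{proposition}

\begin{proof}
By Lemma~\ref{fitting} and Corollary~\ref{ess}, the category $\cC(\fb,S\cup Z(\fb))$ is extension full in $\cC(\fb,S)$. It remains to verify Lemma~\ref{crit}(ii) for $\cC(\fb,S)\subset U(\fb)\Mod$.

Put $\mathrm{F}=U(\fb)\otimes_{U(\fa)}-$. This functor is exact by the PBW theorem, so it takes free resolutions to free resolutions. This gives Shapiro's isomorphism
\begin{equation}\label{shapiro}
\Ext^d_\fb(\mathrm{F}V,N)\cong\Ext^d_\fa(V,N),
\end{equation}
natural in the $\fa$-module $V$, for every $\fb$-module $N$.

We claim that $\mathrm{F}$ maps $\cC(\fa,S)$ to $\cC(\fb,S)$. It clearly preserves finite generation. Under the adjoint action of $\fa$, the algebra $U(\fb)$ is a union of finite-dimensional modules, namely the terms of its degree filtration. So, by stability, $U(\fb)\otimes V$ is $S$-finite if $V$ is. The canonical surjection $U(\fb)\otimes V\to\mathrm{F}V$ is $\fa$-linear, because $xu\otimes v=[x,u]\otimes v+u\otimes xv$ in $\mathrm{F}V$ for $x\in\fa$. The claim follows.

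Now let $M,N\in\cC(\fb,S)$ and $\xi\in\Ext^d_\fb(M,N)$ with $d\geq1$. Let $V\subset M$ be the $\fa$-submodule generated by a finite set of generators of $M$. Then $V\in\cC(\fa,S)$, and the action map $\mu\colon\mathrm{F}V\to M$ is surjective. Let $\eta\in\Ext^d_\fa(V,N)$ correspond to $\mu^*\xi$ under~\eqref{shapiro}.

Choose a resolution $P_\bullet$ of $V$ by free $U(\fa)$-modules of finite rank, and represent $\eta$ by a cocycle $P_d\to N$. The image $N_0$ of this cocycle belongs to $\cC(\fa,S)$, and $\eta$ is the image of a class $\eta_0\in\Ext^d_\fa(V,N_0)$. By the hypothesis and Lemma~\ref{crit}, some epimorphism $\pi\colon V'\to V$ in $\cC(\fa,S)$ kills $\eta_0$, and hence kills $\eta$. By naturality of~\eqref{shapiro}, the map
\[
\mu\circ\mathrm{F}(\pi)\colon\mathrm{F}V'\to M
\]
kills $\xi$. It is an epimorphism in $\cC(\fb,S)$, as required.
\end{proof}

\section{Gelfand--Zeitlin modules}\label{s3}

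\subsection{The category of Gelfand--Zeitlin modules}

Consider the chain $0=\gl_0\subset\gl_1\subset\dots\subset\gl_n$, in which each term is the upper left block of the next. Put
\[
S_0=\varnothing,\qquad S_k=S_{k-1}\cup Z(\gl_k)\subset U(\gl_k).
\]
The Gelfand--Zeitlin subalgebra $\Gamma\subset U(\gl_n)$ is generated by $S_n$. The category $\GZ$ consists of those $M\in U(\gl_n)\fgmod$ with $\dim\Gamma v<\infty$ for all $v\in M$. The algebras $Z(\gl_k)$ are finitely generated and commute with each other, so $(*)$ gives
\[
\GZ=\cC(\gl_n,S_n).
\]

\subsection{Stability of the center}

The following fact goes back to Kostant~\cite{Ko1}, see also~\cite{BG}. It takes the place of the Harish-Chandra property of $\Gamma$ from~\cite{DFO}, which is used in~\cite{CM2}. As we do not need to know which central characters occur, Hilbert's finiteness argument from invariant theory is enough.

\begin{lemma}\label{kostant}
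If $\fk$ is reductive, then $Z(\fk)$ is a stable subset of $U(\fk)$.
\end{lemma}

\begin{proof}
Let $E$ be a finite-dimensional and $V$ a $Z(\fk)$-finite $\fk$-module. Put $U=U(\fk)$ and $B=\mathrm{End}_\CC(E)\otimes U$. Then $B$ acts on $E\otimes V$, and $U$ acts through the homomorphism $\Delta\colon U\to B$ with $\Delta(x)=x|_E\otimes1+1\otimes x$ for $x\in\fk$.

Fix $z\in Z(\fk)$ and put $c=\Delta(z)$. As a left module over $1\otimes U$, the algebra $B$ is finitely generated, hence Noetherian. So, for some $m$, the element $c^m$ lies in the image of
\[
\varphi\colon U^{\oplus m}\to B,\qquad(u_0,\dots,u_{m-1})\mapsto\sum_{j<m}(1\otimes u_j)c^j.
\]
Let $x\in\fk$ act on $U$ by $[x,-]$ and on $B$ by $[\Delta(x),-]$. Since $c$ commutes with $\Delta(\fk)$, the map $\varphi$ is $\fk$-linear and $c^m$ is invariant. The action on $U$ is locally finite and the center of $\fk$ acts by zero, so $U^{\oplus m}$ is semi-simple by Weyl's theorem. The preimage of $c^m$ in a submodule complementary to $\ker\varphi$ is then invariant. In other words,
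\[
c^m=\sum_{j<m}(1\otimes z_j)c^j\qquad\text{with }z_j\in Z(\fk).
\]
The elements $1\otimes z_j$ are central in $B$ and act locally finitely on $E\otimes V$. Let $D$ be the algebra they generate. For any $w\in E\otimes V$, the space $\sum_{j<m}c^jDw$ is finite-dimensional, contains $w$, and is preserved by $c$. Hence $\dim\CC[z]w<\infty$.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{A}]
We show by induction on $k$ that $\cC(\gl_k,S_k)$ is extension full in $U(\gl_k)\Mod$. For $k=0$ these are the categories of finite-dimensional and of all vector spaces, and the claim is clear. For $k\geq1$ the set $S_{k-1}$ is stable by Lemma~\ref{kostant}, so Proposition~\ref{step} applies to $\gl_{k-1}\subset\gl_k$ and gives the induction step. The case $k=n$ is the theorem.
\end{proof}

\section{Whittaker modules}\label{s4}

\subsection{The category of Whittaker modules}

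Let $\fg=\fn_-\oplus\mathfrak{h}\oplus\fn_+$ be a triangular decomposition of a semi-simple Lie algebra, and put $R=Z(\fg)U(\fn_+)$. The category $\Wh$ consists of those $M\in U(\fg)\fgmod$ with $\dim Rv<\infty$ for all $v\in M$. The algebra $R$ is spanned by ordered monomials in finitely many generators of $Z(\fg)$ and a basis of $\fn_+$, so $(*)$ gives
\[
\Wh=\cC(\fg,\fn_+\cup Z(\fg)).
\]
Likewise, $\cC(\fn_+,\fn_+)$ is the category of finite-dimensional $\fn_+$-modules.

\subsection{Modules over nilpotent Lie algebras}

To start the induction we need only the nilpotent case of the theorem of Donkin and Dahlberg~\cite{Do,Da}. This case follows directly from Lemma~\ref{fitting} by a familiar reduction modulo central elements; compare~\cite{HL,Mc}.

\begin{lemma}\label{nilp}
Let $\fn$ be a nilpotent Lie algebra. If $X\in U(\fn)\fgmod$ has a finite-dimensional essential submodule $N$, then $X$ is finite-dimensional.
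\end{lemma}

\begin{proof}
We use induction on $\dim\fn$, the case $\fn=0$ being clear. Choose a non-zero central element $z\in\fn$. By Lemma~\ref{fitting}, a finite product of operators $z-c$ with $c\in\CC$ annihilates $X$. A product of operators with finite-dimensional kernels has finite-dimensional kernel. It thus suffices to show that each non-zero eigenspace $K=\ker(z-c)\subset X$ is finite-dimensional.

The space $K$ is a finitely generated submodule of $X$, and $L=K\cap N$ is a non-zero essential submodule of $K$. The linear form $\chi(x)=\mathrm{tr}(x|_L)/\dim L$ on $\fn$ vanishes on $[\fn,\fn]$ and satisfies $\chi(z)=c$. Letting $x$ act by $x-\chi(x)$ therefore makes $K$ a module over $\fn/\CC z$, with the same submodules as before. In particular, $K$ is still finitely generated and $L$ is still essential. By induction, $\dim K<\infty$.
\end{proof}

\subsection{The main result}

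\begin{proof}[Proof of Theorem~\ref{B}]
By Lemma~\ref{nilp} and Corollary~\ref{ess}, the category $\cC(\fn_+,\fn_+)$ is extension full in $U(\fn_+)\fgmod$, and hence in $U(\fn_+)\Mod$. The subset $\fn_+\subset U(\fn_+)$ is stable, since $x\in\fn_+$ preserves the subspace $E\otimes\CC[x]v$ of $E\otimes V$ for every $v\in V$. Now apply Proposition~\ref{step} to $\fn_+\subset\fg$ and $S=\fn_+$.
\end{proof}

\begin{remark}
The two proofs combine. Let $\fn\subset\fk_1\subset\dots\subset\fk_r$ be any chain of Lie algebras with $\fn$ nilpotent and all $\fk_i$ reductive. Starting as in the proof of Theorem~\ref{B} and applying Proposition~\ref{step} $r$ times, we find that
\[
\cC\big(\fk_r,\ \fn\cup Z(\fk_1)\cup\dots\cup Z(\fk_r)\big)
\]
is extension full in $U(\fk_r)\Mod$. For the chain $0\subset\mathfrak{so}_2\subset\dots\subset\mathfrak{so}_n$, this is the orthogonal analogue of Theorem~\ref{A}.
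\end{remark}

\subsection{The global dimensions of $\GZ$ and $\Wh$}

The global dimension of an Abelian category is the supremum of the degrees in which it has non-zero extensions. We recover the following consequence, with the same argument as in~\cite{CM2}.

\begin{corollary}
The category $\GZ$ has global dimension $n^2$, and $\Wh$ has global dimension $\dim\fg$.
\end{corollary}

\begin{proof}
For reductive $\fk$, we have $\Ext^d_\fk=0$ for $d>\dim\fk$, and $\Ext^{\dim\fk}_\fk(\CC,\CC)\neq0$; see~\cite[Section~7.7]{We}. Both categories contain the trivial module, so the claim follows from Theorems~\ref{A} and~\ref{B}.
\end{proof}

\end{document}
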